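# A Short Proof of the Minimal Support Theorem for Designs with Ordered Categorical Data

Claude

*Autonomous unpublished manuscript*

*Abstract:* Under a cumulative link model with $d$ predictors and $J$ categories, a design has a nonsingular Fisher information matrix exactly when its support points affinely span $\mathbb R^d$. Hence $d+1$ points are necessary and sufficient, whatever the value of $J$. We give a self-contained proof of this theorem of Yang, Tong, and Mandal in a few lines. It finds the null space directly, with no determinant expansion, matrix factorization, or auxiliary lemma. The same calculation gives the determinant on a minimal support for all $d$ and $J$. It follows that, for the usual links and $J\ge3$, the D-optimal allocation on such a support is non-uniform for almost all parameter values.

## 1. Introduction

In this paper we give a short answer to a basic question about experiments with an ordinal response: which designs have a nonsingular Fisher information matrix? The odor removal study of Yang, Tong, and Mandal (2017), hereafter YTM, shows why the answer is of interest. Its model has four parameters, yet its D-optimal design uses only three experimental settings, and does not weight them equally.

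For a response $Y$ with $J$ ordered categories and predictors $\mathbf x\in\mathbb R^d$, the *cumulative link model* (McCullagh (1980)) is

$$g\big(P(Y\le j\mid \mathbf x)\big)=\theta_j-\mathbf x^T\boldsymbol\beta,\qquad j=1,\dots,J-1. \tag{1.1}$$

When $J=2$, this is a binary regression. A *minimally supported design* then has as many points as parameters, and equal weights on them are D-optimal (Yang and Mandal (2015)).

When $J\ge3$, the main theorem of YTM (their Theorems 3–5 and Corollary 1) says that the information matrix is nonsingular if and only if the vectors $(1,\mathbf x_i^T)$ on the support have rank $d+1$. Their proof computes the entries of the matrix and expands its determinant as a polynomial in the allocation. It then evaluates several families of coefficients, and ends with a limiting argument and log-concavity.

Later proofs use a factorization. For multinomial logistic models, Bu, Majumdar, and Yang (2020, Section 3) write the information matrix as $\mathbf{HUH}^T$, verify that $\mathbf U$ is positive definite, and analyze the row rank of the block matrix $\mathbf H$. Wang, Tong, and Yang (2025, Theorem 4.3) extend the criterion in terms of $\mathbf H$ to general links. These are the closest earlier results. Kosmidis (2014, Section 2) assumes a corresponding rank condition for identifiability. Zheng, Tian, and Wang (2023, Section 5.2) use the rank of the one-point information to explain why $d+1$ points can be enough.

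Our starting point is classical: the information is singular in exactly those directions along which the response probabilities are stationary (Rothenberg (1971); Catchpole and Morgan (1997)). The simplification comes from applying this to the *cumulative* probabilities. For these, the stationary directions can be read off from (1.1).

The rest of the paper has the following plan. Section 2 contains the complete proof of the main theorem. Section 3, which is not needed for that proof, uses the same calculation to treat the allocation on a minimal support. Section 4 concludes, and the proofs for Section 3 are in the supplementary materials.

## 2. Fisher Information Matrix and Its Rank

### 2.1 General setup

Fix settings $\mathbf x_1,\dots,\mathbf x_m\in\mathbb R^d$, with $d\ge1$ and $J\ge2$. At $\mathbf x_i$, let $\pi_{ij}=P(Y=j)$ and $\gamma_{ij}=P(Y\le j)$, so that $\gamma_{i0}=0$ and $\gamma_{iJ}=1$. The assumptions are those of YTM.

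**Assumption 1.** Every $\pi_{ij}$ is positive.

**Assumption 2.** The link $g$ is differentiable on $(0,1)$, with $g'>0$.

Thus $G=g^{-1}$ is differentiable, and $g_{ij}=G'(\theta_j-\mathbf x_i^T\boldsymbol\beta)>0$ for $j=1,\dots,J-1$.

An allocation is a nonzero vector $\mathbf p=(p_1,\dots,p_m)^T$ with nonnegative entries. These may be counts (an exact design) or proportions (an approximate design). For independent responses, the Fisher information matrix is

$$\mathbf F=\sum_{i=1}^m p_i\sum_{j=1}^J\pi_{ij}\,(\nabla\log\pi_{ij})(\nabla\log\pi_{ij})^T, \tag{2.1}$$

where $\nabla$ is the gradient in the $d+J-1$ parameters $(\boldsymbol\beta,\boldsymbol\theta)$. Write $f(\mathbf p)=|\mathbf F|$ and $I=\{i\mid p_i>0\}$. Let $\mathbf X_1$ be the $m\times(d+1)$ matrix with rows $(1,\mathbf x_i^T)$, and let $\mathbf X_1[I]$ consist of the rows indexed by $I$.

### 2.2 Rank of Fisher information matrix

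**Theorem 1.** *Under Assumptions 1 and 2,*

$$\operatorname{Rank}(\mathbf F)=J-2+\operatorname{Rank}(\mathbf X_1[I]).$$

*In particular, $f(\mathbf p)>0$ if and only if $\operatorname{Rank}(\mathbf X_1[I])=d+1$.*

**Proof.** Let a dot denote the derivative with respect to $(\boldsymbol\beta,\boldsymbol\theta)$ in the direction $\mathbf v=(\mathbf b,\mathbf t)\in\mathbb R^d\times\mathbb R^{J-1}$. By (2.1) and (1.1),

$$\mathbf v^T\mathbf F\mathbf v=\sum_{i\in I}p_i\sum_{j=1}^J\frac{\dot\pi_{ij}^{\,2}}{\pi_{ij}},\qquad \dot\gamma_{ij}=g_{ij}\,(t_j-\mathbf x_i^T\mathbf b)\quad(1\le j\le J-1). \tag{2.2}$$

Hence $\mathbf F$ is positive semi-definite, and $\mathbf{Fv}=\mathbf 0$ if and only if $\dot\pi_{ij}=0$ for all $i\in I$ and all $j$. A sequence vanishes exactly when its partial sums do, so this is equivalent to $\dot\gamma_{ij}=0$ for all $i\in I$ and all $j$. Since $\gamma_{iJ}$ is constant and $g_{ij}>0$, it is equivalent to

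$$t_1=\cdots=t_{J-1}=\mathbf x_i^T\mathbf b\qquad\text{for all } i\in I. \tag{2.3}$$

That is, the $t_j$ share a value $c$, and $(-c,\mathbf b^T)^T$ is a null vector of $\mathbf X_1[I]$. So $\mathbf F$ and $\mathbf X_1[I]$ have null spaces of the same dimension. They have $d+J-1$ and $d+1$ columns, respectively, and the formula follows. $\Box$

The second statement is Theorem 5 of YTM for proportions, and their Corollary 1 for counts. Their Theorems 3 and 4 follow at once.

**Corollary 1.** *If $f(\mathbf p)>0$, then $\mathbf p$ has at least $d+1$ support points. Such a $\mathbf p$ exists if and only if $\operatorname{Rank}(\mathbf X_1)=d+1$, and it can then be chosen with exactly $d+1$ support points.*

Indeed, $\operatorname{Rank}(\mathbf X_1[I])$ exceeds neither $\#I$ nor $\operatorname{Rank}(\mathbf X_1)$. Conversely, one may put positive weights on any $d+1$ linearly independent rows of $\mathbf X_1$.

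**Remark 1.** The sum of squares in (2.2) is the standard multinomial information (see Bu, Majumdar, and Yang (2020, Theorem 2.1)), read as a quadratic form. The factorization proof goes on to compute $\mathbf U$, assemble $\mathbf{HUH}^T$, prove $\mathbf U$ positive definite, and find the rank of $\mathbf H$. Here the observation about partial sums replaces the first three steps, and (2.3) settles the fourth.

The saving persists for cumulative models with partial proportional odds, whose linear predictors are $\mathbf h_j^T(\mathbf x_i)\boldsymbol\beta_j+\mathbf h_c^T(\mathbf x_i)\boldsymbol\zeta$. Let $\mathbf H_j$ and $\mathbf H_c$ have columns $\mathbf h_j(\mathbf x_i)$ and $\mathbf h_c(\mathbf x_i)$, $i\in I$. For a direction $(\mathbf b_1,\dots,\mathbf b_{J-1},\mathbf z)$, condition (2.3) becomes

$$\mathbf H_1^T\mathbf b_1=\cdots=\mathbf H_{J-1}^T\mathbf b_{J-1}=-\mathbf H_c^T\mathbf z .$$

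Only the zero direction satisfies this exactly when these $J$ matrices have full row rank and their row spaces have only $\mathbf 0$ in common. This is the rank condition in Theorem 3.3 of Bu, Majumdar, and Yang (2020).

**Remark 2.** Condition (2.3) involves neither the link nor the parameter values. Suppose a prior is concentrated on parameters satisfying Assumption 1, and $E(\mathbf F)$ is finite. Then $\mathbf v^TE(\mathbf F)\mathbf v=E(\mathbf v^T\mathbf F\mathbf v)$ vanishes exactly under (2.3). So Theorem 1 also holds for the matrix $E(\mathbf F)$ used in EW D-optimal designs.

## 3. Minimally Supported Design

In this section $m=d+1$, the matrix $\mathbf X_1$ is nonsingular, and $\sum_i p_i=1$.

### 3.1 Determinant on a minimal support

Put $y_i=t_1-\mathbf x_i^T\mathbf b$ and $s_j=t_{j+1}-t_j$ for $j=1,\dots,J-2$. Then

$$\dot\gamma_{ij}=g_{ij}(y_i+s_1+\cdots+s_{j-1}).$$

The inner sum in (2.2) is therefore a quadratic form in $(y_i,\mathbf s)$. It vanishes only when all the $\dot\gamma_{ij}$ do, so it is positive definite. Completing the square gives

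$$\sum_{j=1}^J\frac{\dot\pi_{ij}^{\,2}}{\pi_{ij}}
=e_iy_i^2+2y_i\mathbf a_i^T\mathbf s+\mathbf s^T\mathbf C_i\mathbf s
=e_i\Big(y_i+\frac{\mathbf a_i^T\mathbf s}{e_i}\Big)^2+\mathbf s^T\mathbf B_i\mathbf s. \tag{3.1}$$

Here $e_i=\sum_{j=1}^J(g_{ij}-g_{i,j-1})^2/\pi_{ij}>0$, with $g_{i0}=g_{iJ}=0$. The matrix $\mathbf B_i=\mathbf C_i-\mathbf a_i\mathbf a_i^T/e_i$ is positive definite of order $J-2$. Write $\mathbf B(\mathbf p)=\sum_ip_i\mathbf B_i$, and take an empty determinant to be $1$.

**Theorem 2.** *Under Assumptions 1 and 2,*

$$f(\mathbf p)=|\mathbf X_1|^2\,|\mathbf B(\mathbf p)|\prod_{i=1}^{d+1}p_ie_i,
\qquad\text{and}\qquad
e_i|\mathbf B_i|=\prod_{j=1}^{J-1}g_{ij}^2\prod_{j=1}^J\pi_{ij}^{-1}. \tag{3.2}$$

The coefficient of $p_k^{J-1}\prod_{i\ne k}p_i$ in (3.2) is $|\mathbf X_1|^2|\mathbf B_k|\prod_ie_i$, which recovers Lemma 2 of YTM. The factor $|\mathbf B(\mathbf p)|$ is absent when $J=2$, and it alone can pull the optimal allocation away from uniformity.

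### 3.2 D-optimal allocation on a minimal support

**Theorem 3.** *Let $J\ge3$. Under Assumptions 1 and 2, $f$ has a unique maximizer $\mathbf p^*$. It is the only allocation with positive entries that satisfies*

$$\frac1{p_i}+\operatorname{tr}\big(\mathbf B(\mathbf p)^{-1}\mathbf B_i\big)=d+J-1,\qquad i=1,\dots,d+1. \tag{3.3}$$

*(i) The allocation $\mathbf p^*$ is uniform if and only if $\operatorname{tr}\big((\sum_k\mathbf B_k)^{-1}\mathbf B_i\big)$ does not depend on $i$.*

*(ii) If $J=3$, then $\mathbf B_i$ is the scalar $w_i=g_{i1}^2g_{i2}^2/(e_i\pi_{i1}\pi_{i2}\pi_{i3})$, and*

$$p_i^*=\frac1{d+2-\mu w_i},$$

*where $\mu$ is the unique number in $\big(0,(d+2)/\max_i w_i\big)$ for which these weights sum to one.*

YTM solve $J=3$ by radicals for $d=1$ and $d=2$ (their Corollary 2 and Theorem 12). Part (ii) treats every $d$ through one monotone equation.

**Example 1. Odor removal study.** Take the logit link, with the estimates $(\beta_1,\beta_2,\theta_1,\theta_2)=(-2.44,1.09,-2.67,-0.21)$ of YTM. At the settings $(1,1)$, $(1,-1)$, and $(-1,-1)$, the $w_i$ are approximately $0.1233$, $0.0363$, and $0.0189$. Then $\mu\approx14.22$ and $\mathbf p^*\approx(0.4449,0.2871,0.2680)^T$, with $f(\mathbf p^*)\approx0.000318$. These agree with the values YTM obtained by their lift-one algorithm. $\Box$

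YTM, and later Bu, Majumdar, and Yang (2020), conclude that uniform weights are usually not optimal on a minimal support. The next result makes "usually" precise.

**Theorem 4.** *Let $J\ge3$, and let $G:\mathbb R\to(0,1)$ be real analytic with $G'>0$. Then $\mathbf p^*$ is non-uniform for Lebesgue-almost every $(\boldsymbol\beta,\boldsymbol\theta)$ with $\theta_1<\cdots<\theta_{J-1}$.*

The hypothesis holds for the logit, probit, log-log, complementary log-log, and cauchit links.

## 4. Discussion

Condition (2.3) explains why the minimal support size does not depend on $J$. A single setting already carries information on all $J-2$ gaps between the cut-points. What remains is the affine function $\theta_1-\mathbf x^T\boldsymbol\beta$, and determining it takes $d+1$ affinely independent points.

The nonsingularity criterion is due to YTM, and the contribution of Section 2 is its proof. To our knowledge, the results of Section 3 have not been stated for general $d$ and $J$. They concern a given minimal support. Whether that support is optimal among a larger set of settings is a separate question, for which the equivalence conditions of YTM apply.

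## Supplementary Materials

### S.1 Additional Proofs

**Proof of Theorem 2.** Let $z_i=y_i+\mathbf a_i^T\mathbf s/e_i$. By (2.2) and (3.1),

$$\mathbf v^T\mathbf F\mathbf v=\sum_ip_ie_iz_i^2+\mathbf s^T\mathbf B(\mathbf p)\mathbf s .$$

The linear maps

$$(\mathbf b,\mathbf t)\mapsto(t_1,-\mathbf b,\mathbf s)\mapsto(\mathbf y,\mathbf s)\mapsto(\mathbf z,\mathbf s)$$

have determinants $\pm1$, $|\mathbf X_1|$, and $1$, since $\mathbf y=\mathbf X_1(t_1,-\mathbf b^T)^T$. This proves the first formula.

The determinant of the form (3.1) is $e_i|\mathbf B_i|$. The map $(y_i,\mathbf s)\mapsto(\dot\pi_{i1},\dots,\dot\pi_{i,J-1})$ is triangular, with diagonal $g_{i1},\dots,g_{i,J-1}$. Since $\dot\pi_{iJ}=-\sum_{j<J}\dot\pi_{ij}$, the matrix of the form in the new variables is

$$\operatorname{diag}(\pi_{i1}^{-1},\dots,\pi_{i,J-1}^{-1})+\pi_{iJ}^{-1}\mathbf 1\mathbf 1^T .$$

Its determinant is $\big(1+(1-\pi_{iJ})/\pi_{iJ}\big)\prod_{j<J}\pi_{ij}^{-1}=\prod_{j\le J}\pi_{ij}^{-1}$. This proves the second formula. $\Box$

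**Proof of Theorem 3.** By (3.2), $f$ is continuous on the simplex, zero on its boundary, and positive inside. In the interior,

$$\log f=\text{constant}+\sum_i\log p_i+\log|\mathbf B(\mathbf p)| .$$

This is strictly concave, because $\log|\cdot|$ is concave on positive definite matrices. So $f$ has a unique maximizer, characterized by the partial derivatives $1/p_i+\operatorname{tr}(\mathbf B(\mathbf p)^{-1}\mathbf B_i)$ having a common value. Multiplying by $p_i$ and summing shows that this value is $(d+1)+(J-2)$. This gives (3.3), and also (i).

For (ii), the formula for $w_i$ comes from (3.2). With $\mu=1/\sum_kp_k^*w_k>0$, equation (3.3) reads $d+2-\mu w_i=1/p_i^*>0$. On the stated interval, $\sum_i(d+2-\mu w_i)^{-1}$ increases strictly from $(d+1)/(d+2)$ to infinity. It therefore equals one exactly once. $\Box$

**Proof of Theorem 4.** We use one outside fact: a real analytic function on a connected open subset of $\mathbb R^k$ is either identically zero or has a zero set of measure zero (Mityagin (2015, Proposition 1)). The function

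$$h(\boldsymbol\beta,\boldsymbol\theta)=\operatorname{tr}\Big(\big(\textstyle\sum_k\mathbf B_k\big)^{-1}(\mathbf B_1-\mathbf B_2)\Big)$$

is real analytic on the convex open set $\{\theta_1<\cdots<\theta_{J-1}\}$. By Theorem 3(i), it vanishes whenever $\mathbf p^*$ is uniform. It is thus enough to find one point where $h\ne0$.

Since $G$ is bounded and $G'>0$, the derivative $G'$ is not constant. Since $\mathbf x_1\ne\mathbf x_2$, we can choose $\theta_1$ and $\boldsymbol\beta$ so that the positive numbers $\kappa_i=G'(\theta_1-\mathbf x_i^T\boldsymbol\beta)$ satisfy $\kappa_1\ne\kappa_2$. Set $\theta_j=\theta_1+(j-1)\epsilon$ and let $\epsilon\downarrow0$. For $2\le j\le J-1$, we have $\pi_{ij}=\kappa_i\epsilon+O(\epsilon^2)$ and

$$\dot\pi_{ij}=g_{ij}s_{j-1}+(g_{ij}-g_{i,j-1})(y_i+s_1+\cdots+s_{j-2})=\kappa_is_{j-1}+O(\epsilon).$$

Here and below, error terms for linear and quadratic forms refer to their coefficients. It follows that $\dot\pi_{ij}^{\,2}/\pi_{ij}=\kappa_is_{j-1}^2/\epsilon+O(1)$. The terms $j=1$ and $j=J$ in (3.1) are $O(1)$, because $\pi_{i1}$ and $\pi_{iJ}$ have positive limits. Hence

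$$\mathbf C_i=\frac{\kappa_i}{\epsilon}\,\mathbf I_{J-2}+O(1),\qquad \mathbf a_i=O(1).$$

Also $e_i\ge g_{i1}^2/\pi_{i1}$, a positive bound that does not depend on $\epsilon$. Therefore $\epsilon\mathbf B_i\to\kappa_i\mathbf I_{J-2}$, and

$$h\to\frac{(J-2)(\kappa_1-\kappa_2)}{\sum_k\kappa_k}\ne0. \qquad\Box$$
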